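\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Nbd}{\operatorname{Nbd}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\HH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\numberwithin{equation}{section}

\begin{document}

\title[The genus three Goeritz group]{A presentation of the genus three Goeritz group of the 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit presentation of the Goeritz group $\HH_3$ of the genus three Heegaard splitting of $\mathbb S^3$. It has four generators, and its relations are produced from a finite list by four substitutions and one symmetry. The proof constructs a simply connected complex of primitive disks on which $\HH_3$ acts with a triangle as fundamental domain.
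\end{abstract}

\maketitle

\section{Introduction}

The Goeritz group $\HH_g$ consists of the isotopy classes of orientation-preserving homeomorphisms of $\mathbb S^3$ that carry each handlebody of a genus $g$ Heegaard splitting to itself. Generators for $\HH_2$ go back to Goeritz \cite{Go} and Scharlemann \cite{Sc1}. A presentation was found by Akbas \cite{Ak} and, by means of primitive disks, by Cho \cite{Ch}. In higher genus the work so far concerns generators. Powell \cite{Po} proposed a finite generating set. Freedman and Scharlemann \cite{FS} proved that it generates $\HH_3$, Cho, Koda and Lee \cite{CKL} gave a second proof, and Iguchi \cite{Ig2} has announced a proof for all $g$. To our knowledge, defining relations have not been found for any $g\ge3$.

We find them here for $g=3$. Theorem \ref{main} presents $\HH_3$ on four generators. The relations are those of $\Z^3\rtimes S_3$, seven further relations, the orbits of six explicit words under four explicit substitutions, and the images of all these under a symmetry exchanging the handlebodies. The list is infinite, and we do not claim that it is minimal. No generation theorem for $\HH_3$ is assumed.

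In Section 2 we prove that the complex of weak reducing pairs is simply connected for every $g\ge3$. The rest of the paper is special to genus three. In Section 3 we pass to a simply connected complex of primitive disks, which exhibits $\HH_3$ as an amalgam of two disk stabilizers modulo one relation. Sections 4 and 5 find the relations in these stabilizers, and Section 6 assembles the presentation.

We write $(V,W;\Sigma)$ for the splitting, and regard $\HH_g$ as the group of mapping classes of $\Sigma$ that extend over both $V$ and $W$. Disks in a handlebody are essential, and their boundaries are its \emph{meridians}. The meridians of $V$ and of $W$ span complementary Lagrangian subspaces of $H_1(\Sigma;\mathbb Q)$. Disks $D\subset V$ and $E\subset W$ are \emph{dual} if their boundaries cross once, and a disk that has a dual is \emph{primitive}. The disk complex of $V$ is $D(V)$, and $\Nbd$ stands for a regular neighborhood. Products of mapping classes are read from right to left, $T_c$ is the right-handed twist about $c$, and $[x,y]=xyx^{-1}y^{-1}$. For standard facts on mapping class groups see \cite{FM}.

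We often use \emph{Cho's criterion} \cite[Theorem 4.2]{Ch}: a nonempty full subcomplex of $D(V)$ is contractible if, whenever one of its disks is surgered along an outermost subdisk of another, at least one of the two resulting disks belongs to it.

\section{The complex of weak reducing pairs}

In this section $g\ge3$ is arbitrary. Let $X\subset D(V)\times D(W)$ be the union of the cells $\mathbf D\times\mathbf E$ for which the disks of the simplex $\mathbf D$ are disjoint from those of $\mathbf E$. The complex of all compressing disks of $\Sigma$, studied in \cite{CT,CKL,Ig2}, is homotopy equivalent to the suspension of $X$. We need $\pi_1(X)$, which the suspension does not determine. We compute it by the sweep-out method of Rubinstein and Scharlemann \cite{RS} and Johnson \cite{Jo}. Families of height functions are used in a related way in \cite{CKL,Ig2}.

Fix a sweep-out $f:\mathbb S^3\to[0,1]$ from a spine $f^{-1}(0)$ of $V$ to a spine $f^{-1}(1)$ of $W$. Identify each $\Sigma_x=f^{-1}(x)$, $0<x<1$, with $\Sigma=\Sigma_{1/2}$. Let $R$ be a sphere transverse to $\Sigma_x$. Consider a disk in $R$ whose boundary is an essential curve of $\Sigma_x$ and which contains no other essential curve of $\Sigma_x$. We call it a \emph{lower} or an \emph{upper disk at level $x$} according as $f<x$ or $f>x$ just inside its boundary. The boundary of a lower disk is null-homotopic below $\Sigma_x$, so it is a meridian of $V$. The boundary of an upper disk is a meridian of $W$.

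\begin{lemma}\label{lower}
Let $R$ be transverse to $\Sigma_x$ and $\Sigma_{x'}$, where $x'<x$. A lower disk at level $x$ contains a lower disk at level $x'$, and an upper disk at level $x'$ contains an upper disk at level $x$.
\end{lemma}

\begin{proof}
Let $C$ be a lower disk at level $x$. The component of $C\cap f^{-1}[x',x]$ containing $\partial C$ is planar, and $\partial C$ is essential in $f^{-1}[x',x]$. So this component has another essential boundary curve, necessarily at level $x'$. Take an innermost essential curve of level $x'$ in $C$. If it bounded an upper disk, the same argument would give an essential curve of level $x$ in the interior of $C$. Hence it bounds a lower disk. The second statement is symmetric.
\end{proof}

For a compact subsurface $F\subset\Sigma$, let $X(F)$ consist of the cells of $X$ all of whose meridians are isotopic into $F$.

\begin{lemma}\label{carrier}
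Suppose that $F$ contains a meridian of $V$ and a meridian of $W$, and that some component of $\partial F$ is a meridian of $V$ or $W$. Then $X(F)$ is contractible.
\end{lemma}

\begin{proof}
Say a component of $\partial F$ bounds $C\subset V$. If $\mathbf D\times\mathbf E$ is a cell of $X(F)$, so is $(\mathbf D\cup\{C\})\times\mathbf E$. Hence $X(F)$ deformation retracts to $\{C\}\times L$, where $L$ is spanned by the disks of $W$ with boundary in $F$. By Cho's criterion $L$ is contractible.
\end{proof}

\begin{theorem}\label{X}
For $g\ge3$, the complex $X$ is connected and simply connected.
\end{theorem}

\begin{proof}
\emph{A family of height functions.} Record an edge loop of $X$ as a cyclic sequence of oriented disks $C_i$, lying alternately in $V$ and $W$, of which any three consecutive ones are disjoint. Parallel copies are allowed, and the vertices of the loop are the pairs $\{C_i,C_{i+1}\}$. Let $h:\mathbb S^3\to[-1,1]$ be the standard height function. Let $U_i\subset\Diff^+(\mathbb S^3)$ consist of the maps that send $C_i\cup C_{i+1}$ into the equator $h^{-1}(0)$, preserving orientations.

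By \cite{Ha}, $\Diff^+(\mathbb S^3)\simeq SO(4)$. This connected group fibers over the space of embeddings of $C_i\cup C_{i+1}$ in $\mathbb S^3$, whose fundamental group is generated by full rotations of the two disks. The oriented embeddings in the equator form a path connected subspace containing these rotations. Hence $U_i$ is path connected. Since $U_i\cap U_{i+1}\ne\emptyset$, there is a loop of diffeomorphisms whose $i$th arc lies in $U_i$. After inserting a full rotation of the equator if necessary, it extends to a family $\psi_z$ indexed by a disk $B$.

Put $h_z=h\circ\psi_z$. After a small perturbation of the family, multijet transversality gives (i) and (ii) below, and (iii) persists from the construction.
\begin{enumerate}
\item[(i)] For all $(z,x,y)$, the function $h_z|\Sigma_x$ has finitely many critical points of value $y$. Their Milnor numbers add up to at most $4$, the number of parameters.
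\item[(ii)] Each level set of each $h_z$ meets the spines in a finite set.
\item[(iii)] For $z$ in the $i$th arc of $\partial B$ and $y$ near $0$, the sphere $h_z^{-1}(y)$ contains properly embedded disks close to $C_i$ and $C_{i+1}$.
\end{enumerate}
For sufficiently small $\delta>0$, put $F(z,x,y)=\Sigma_x\cap h_z^{-1}[y-\delta,y+\delta]$. Its isotopy class does not depend on $\delta$. By (i) and the Poincar\'e--Hopf formula, each of its components has Euler characteristic at least $-4$.

\emph{A family of spheres.} Call a subset of $\Sigma$ \emph{small} if it lies in a disk. Define continuous functions
\begin{align*}
y_-(z,x)&=\sup\{y:\Sigma_x\cap\{h_z\le y\}\text{ is small}\},\\
y_+(z,x)&=\inf\{y:\Sigma_x\cap\{h_z\ge y\}\text{ is small}\}.
\end{align*}
We claim that $y_-(z,x)<y_+(z,x')$ for all $x,x'$. Otherwise choose $y$ with $y_+(z,x')\le y\le y_-(z,x)$. Note that $|y|<1$.

If $x=x'$, the parts of $\Sigma_x$ above and below $F(z,x,y)$ are both small. Then $F(z,x,y)$ has a component of genus $g$ with nonempty boundary. Its Euler characteristic is at most $-5$, a contradiction.

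If $x\ne x'$, choose homology classes on $\Sigma_x$ and $\Sigma_{x'}$ with nonzero linking number. For every $\delta>0$ they are represented in $\Sigma_x\cap\{h_z>y-\delta\}$ and $\Sigma_{x'}\cap\{h_z<y+\delta\}$. The two surfaces are a positive distance apart. So for small $\delta$ the representatives can be pushed to opposite sides of the sphere $h_z^{-1}(y)$ without crossing. This contradiction proves the claim.

By (ii) and compactness there is $\epsilon\in(0,\frac12)$ such that every component of every $h_z^{-1}(y)\cap f^{-1}[0,\epsilon]$ lies in a ball in $V$, and likewise for $f^{-1}[1-\epsilon,1]$ and $W$. Put $I=[\epsilon,1-\epsilon]$. By the claim there is a continuous function $y(z)$ with
\[
y_-(z,x)<y(z)<y_+(z,x)\qquad(x\in I).
\]
By (iii) and Lemma \ref{lower} we have $y_-<0<y_+$ over $\partial B$, so we may take $y(z)=0$ there. Put $R_z=h_z^{-1}(y(z))$, and for $q=(z,x)\in B\times I$ put $F_q=F(z,x,y(z))$.

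Every regular level of $h_z|\Sigma_x$ between $y_-$ and $y_+$ contains an essential curve. An innermost one on the level sphere is a meridian. Hence $\partial F_q$ contains a meridian of $V$ or $W$. Also $X(F_{q'})\subset X(F_q)$ for $q'$ near $q$.

\emph{The null-homotopy.} Let $\Omega_-\subset B\times I$ be the union of $B\times\{\epsilon\}$ with the closure of the set of $(z,x)$ for which $R_z$ is transverse to $\Sigma_x$ and has a lower disk at level $x$. Define $\Omega_+$ similarly, using $1-\epsilon$ and upper disks. If $q\in\Omega_-$, then $F_q$ contains a meridian of $V$; for $x=\epsilon$ this follows from the choice of $\epsilon$. If $q\in\Omega_+$, then $F_q$ contains a meridian of $W$. By Lemma \ref{carrier}, $X(F_q)$ is contractible for all $q$ in the compact set $\Omega=\Omega_-\cap\Omega_+$.

By Lemma \ref{lower} and Sard's theorem, the fibers of $\Omega_-$ and $\Omega_+$ over $z$ are closed intervals that cover $I$. So every fiber of $\Omega\to B$ is a nonempty interval. By (iii), $\Omega$ contains $\partial B\times\{\frac12\}$.

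Take any covering of $X$. The sets of lifts of the complexes $X(F_q)$ form a covering space of $\Omega$. It is trivial over each fiber of $\Omega\to B$, and hence over a neighborhood of that fiber. Since the fibers are connected, it is pulled back from $B$, and so is trivial. Along the $i$th arc of $\partial B\times\{\frac12\}$, the complex $X(F_q)$ contains the vertex $\{C_i,C_{i+1}\}$. Where two arcs meet, it contains the corresponding edge. Thus every lift of the given loop is closed, and the loop is null-homotopic.

Finally, given two vertices of $X$, make the same construction with an interval in place of $B$. Then $\Omega$ is connected, so all the $X(F_q)$, $q\in\Omega$, lie in one component of $X$. This component contains both vertices.
\end{proof}

\section{The hexagon complex of primitive disks}

From now on $g=3$. A \emph{standard system} consists of three mutually disjoint dual pairs $(D_i,E_i)$, with $D_i\subset V$ and $E_i\subset W$. Let $Y$ be the following 2-complex. Its vertices are the primitive disks of $V$ and of $W$. An edge joins $D\subset V$ to $E\subset W$ when they are disjoint. For each standard system, a hexagon is attached along $D_1,E_2,D_3,E_1,D_2,E_3$.

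A \emph{reducing curve} is a meridian of both handlebodies. A one-holed torus bounded by a reducing curve is a genus one summand of the splitting. It therefore contains exactly one nonseparating meridian of each handlebody, and these bound dual disks. The next lemma is essentially contained in \cite[Section 5]{FS} and \cite{CKL}.

\begin{lemma}\label{pairs}
Let $D\subset V$ and $E\subset W$ be disjoint nonseparating disks. If $D$ is not primitive, then $E$ is primitive and is the only nonseparating disk of $W$ disjoint from $D$. If both are primitive, they belong to a standard system.
\end{lemma}

\begin{proof}
Compressing $\Sigma$ along $D$ and $E$ gives a torus $T$ with four scars. It bounds a solid torus, so $V\cup\Nbd(E)$ or $W\cup\Nbd(D)$ is a handlebody. A curve on a handlebody along which 2-handle addition gives a handlebody crosses some meridian once \cite{Gor}. Hence $D$ or $E$ is primitive.

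Suppose a second nonseparating disk $E'\subset W$ misses $D$. By surgery we may assume that it misses $E$. For homological reasons, $\partial E'$ is either essential in $T$ or bounds a disk in $T$ containing both scars of $D$ and one scar of $E$. In both cases, after compressing along $E'$ the two scars of $D$ lie on one sphere. A curve enclosing just these two scars is reducing, so $D$ is primitive.

If both disks are primitive, surgery gives a dual of $D$ that misses $E$ and a dual of $E$ that misses $D$. Their boundaries are two arcs in $T$. Slide the second arc off the first, over a scar of $D$. This gives two disjoint dual pairs, and the remaining genus one summand contains a third.
\end{proof}

\begin{lemma}\label{paths}
Let $(D_0,E_0)$ be a dual pair. If $D\subset V$ and $E\subset W$ are disjoint nonseparating disks that miss $D_0\cup E_0$, then $D_0,E,D,E_0$ is a path in $Y$. All these paths are homotopic relative to their endpoints.
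\end{lemma}

\begin{proof}
Collapse the summand of $(D_0,E_0)$ to a point $o$ of a genus two splitting $(V',W';\Sigma')$. In the four-holed sphere obtained by cutting along $\partial D\cup\partial E$, a curve enclosing the two copies of $\partial D$ is reducing. So $(D,E)$ extends to a standard system containing $(D_0,E_0)$. This proves the first statement.

Form a graph $\Gamma$ on these pairs by joining $(D_1,E_2)$ to $(D_2,E_1)$ whenever $(D_i,E_i)_{i=0,1,2}$ is standard. Adjacent pairs give the two halves of a hexagon, so it suffices to show that $\Gamma$ is connected.

When $o$ is forgotten, $D$ determines $E$. Otherwise, after surgery, $\partial D$ would miss two disks that cut $W'$ into a ball, and would be a meridian of $W'$. By \cite[Lemma 2.2]{Ch}, any two disjoint nonisotopic primitive disks of $V'$ extend to two disjoint dual pairs. Hence the quotient of $\Gamma$ by the point-pushing group $\pi_1(\Sigma',o)$ is the graph of primitive disks of $V'$, up to multiple edges. That graph is connected \cite[Corollary 4.3]{Ch}.

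Fix an edge of $\Gamma$ as above. The group $\pi_1(\Sigma',o)$ is generated by loops that miss $D_1\cup E_2$ and loops that miss $D_2\cup E_1$. So it preserves the component of this edge, and $\Gamma$ is connected.
\end{proof}

\begin{theorem}\label{Y}
The complex $Y$ is connected and simply connected.
\end{theorem}

\begin{proof}
Form $Y^+$ by adding an edge for each dual pair, and a 2-cell between this edge and each path of Lemma \ref{paths}. By that lemma, this changes neither $\pi_0$ nor $\pi_1$.

For a disk $C$, put $\bar C=C$ if $C$ is nonseparating. Otherwise let $\bar C$ be the meridian disk of the solid torus cut off by $C$. Consider a cell $\mathbf D\times\mathbf E$ of $X$ of dimension at most two. The disks of $\bar{\mathbf D}$ are disjoint, and so are those of $\bar{\mathbf E}$. Suppose $\bar D$ meets $\bar E$, where $D\in\mathbf D$ and $E\in\mathbf E$. Then $\partial D$ or $\partial E$ bounds a one-holed torus containing $\partial\bar D\cup\partial\bar E$, and is reducing. So $\bar D$ and $\bar E$ are dual, and all other disks of $\bar{\mathbf D}\cup\bar{\mathbf E}$ miss both.

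Assign to the cell the subgraph of $Y^+$ spanned by the primitive disks in $\bar{\mathbf D}\cup\bar{\mathbf E}$. By Lemma \ref{pairs} it is a nonempty tree or a 4-cycle $D,E,D',E'$. We show that such a cycle is null-homotopic in $Y^+$.

If one of its edges is a dual pair, it bounds a 2-cell. If two are, it lies in a hexagon with its three diagonals, and every loop of that graph is null-homotopic in $Y^+$.

Otherwise the four disks are disjoint, so their boundaries span a subspace of dimension at most three. By symmetry we may assume that $[\partial D]$ and $[\partial D']$ are dependent. Then these curves cut $\Sigma$ into two 2-holed tori. Cut the one containing $\partial E$ along $\partial E$ to get a four-holed sphere. A curve in it enclosing both copies of $\partial E$ is reducing, so $E$ has a dual $D_0$ with boundary in that 2-holed torus. Every nonperipheral curve in the four-holed sphere has homology class $0$ or $\pm[\partial D]\pm[\partial E]$. So $\partial E'$ lies in the other 2-holed torus. By Lemma \ref{paths}, the paths $D_0,E',D,E$ and $D_0,E',D',E$ are homotopic, and the cycle is null-homotopic.

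Consequently there is a map from the 2-skeleton of $X$ to $Y^+$ that sends each vertex and edge into its assigned subgraph. Every vertex of $Y$ lies on an edge. Every edge $(D,E)$ of $Y$ is a vertex of $X$, and this vertex is mapped into that edge. So $Y$ is connected by Theorem \ref{X}.

By Cho's criterion, two vertices $(D,E)$ and $(D',E)$ of this kind are joined in $X$ by a path in $D(V)\times\{E\}$. Its image lies in the tree formed by the edges of $Y^+$ at $E$. The same holds with $V$ and $W$ exchanged. Thus every loop of $Y$ is homotopic to the image of a loop of $X$, and Theorem \ref{X} applies again.
\end{proof}

Fix a standard system, with $a_i=\partial D_i$ and $b_i=\partial E_i$. Cutting along these six curves gives a sphere with three square holes. Draw it as a round sphere with congruent holes equally spaced on the equator, so that the equator meets the $i$th hole at the midpoints of its two $a_i$-sides. The rotations of this figure form a subgroup $S_3\subset\HH_3$ that permutes the indices.

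The class $q_i=T_{a_i}T_{b_i}T_{a_i}$ gives the $i$th hole a counterclockwise quarter turn, and $\omega_i=q_i^2$ lies in $\HH_3$. A mapping class fixing all six curves is a product of powers of the $\omega_i$, because the complement of the three one-holed tori is a pair of pants. So the stabilizer of the hexagon is
\[
S=\langle\omega_1,\omega_2,\omega_3\rangle\rtimes S_3\cong\Z^3\rtimes S_3 .
\]
Let $\HH_D$ and $\HH_E$ be the stabilizers of $D_3$ and $E_1$, and let $\HH_{DE}$ be their intersection.

\begin{cor}\label{amalgam}
The group $\HH_3$ is the amalgam of $S$, $\HH_D$ and $\HH_E$ along their pairwise intersections. Equivalently, it is the quotient of $\HH_D*_{\HH_{DE}}\HH_E$ by the single relation $((12)(23))^3=1$.
\end{cor}

\begin{proof}
Subdivide each hexagon by coning from its center. The group $\HH_3$ is transitive on standard systems, and $S_3$ is transitive on the six edges of the hexagon. By Lemma \ref{pairs}, the triangle spanned by $D_3$, $E_1$ and the center is a strict fundamental domain. A group acting on a simply connected complex with a strict fundamental domain is the colimit of the stabilizers of the simplices of that domain \cite[Corollary II.12.21]{BH}. The second statement follows from the Coxeter presentation of $S_3$.
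\end{proof}

\section{Relations among eyeglass twists}

Let $d_{ij}$ be the band sum of $a_i$ and $a_j$ along the equatorial arc between their holes, and put $c_{ij}=q_j^{-1}(d_{ij})$. Thus $c_{ij}$ is the band sum of $a_i$ and $b_j$ along an arc that follows the equator from hole $i$ and turns left just before hole $j$. Put
\[
e_{ij}=T_{c_{ij}}T_{a_i}^{-1}T_{b_j}^{-1}.
\]
In each handlebody this is the product of a disk twist and an annulus twist, so $e_{ij}\in\HH_3$. It is an \emph{eyeglass twist} in the sense of \cite{FS}.

Write $e=e_{32}$, so that $e_{\pi(3)\pi(2)}=\pi e\pi^{-1}$ for $\pi\in S_3$. We regard the $e_{ij}$ and the following as words in the free product $S*\langle e\rangle$:
\begin{gather*}
\sigma=(23),\qquad t=\omega_1,\qquad s=\omega_3,\qquad r=se,\qquad u=te_{21},\qquad v=te_{31},\\
\lambda=r^2,\qquad \mu=\sigma\lambda\sigma,\qquad n=tu^{-2}\lambda,\qquad n'=tv^{-2}\mu,\qquad \iota=n^{-1}s^{-1}\omega_2,\\
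\ell_1=t^{-1}u,\qquad \ell_2=vt^{-1},\qquad \ell_3=n'v^{-1}n'^{-1}t^{-1},\qquad \ell_4=\lambda u^{-1}t^{-1}\lambda^{-1}.
\end{gather*}
Consider the relations
\begin{gather}
[t,e]=1,\label{r1}\\
\iota^2=(\iota r)^2=(\iota u)^2=1,\label{r2}\\
rur^{-1}=uvt^{-1},\label{r3}\\
(e^{-1}\mu e)(s\mu s^{-1})\lambda=t^2,\label{r4}\\
(\sigma\omega_2e)^3=t.\label{r5}
\end{gather}
Let $\mathbb F$ be the free group on the letters $t,u,v,\lambda,\mu$, and let $\mathcal R\subset\mathbb F$ consist of the six words
\begin{gather}
[t,u^2],\qquad [t,\lambda],\qquad [u^{-2},\lambda]\,[v^{-2},\mu]\,t^4,\label{w1}\\
[\ell_1,t^{-1}\ell_2t],\qquad [\ell_2,t^{-1}\ell_3t],\qquad \ell_1\ell_2\ell_3\ell_4t^2.\label{w2}
\end{gather}
The \emph{mirror} of a relation is its image under the involution of $S*\langle e\rangle$ that fixes $S_3$ and sends $\omega_i\mapsto\omega_i^{-1}$ and $e_{ij}\mapsto e_{ji}^{-1}$.

\begin{lemma}\label{true}
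The relations \eqref{r1}--\eqref{r5} and $\rho=1$, $\rho\in\mathcal R$, hold in $\HH_3$. The mirror involution is realized by conjugation by a homeomorphism of $\Sigma$ that exchanges $a_i$ and $b_i$ for each $i$.
\end{lemma}

\begin{proof}
For the last statement, take the reflection in the equator followed by $(q_1q_2q_3)^{-1}$. It reverses orientation, commutes with $S_3$, and carries $c_{ij}$ to $c_{ji}$.

\emph{A picture of $\HH_{DE}$.} Cut $\Sigma$ along $a_3$ and $b_1$, and collapse the four boundary circles to marked points. No nontrivial product of twists about $a_3$ and $b_1$ lies in $\HH_3$. So identities in $\HH_{DE}$ can be checked on the resulting marked torus.

Draw it as $\mathbb R^2/(4\Z)^2$, with fundamental square $[-\frac12,\frac72]\times[-\frac72,\frac12]$. The vertical sides are $a_2$ and the horizontal sides are $b_2$. The curve $a_3$ gives the \emph{$a$-points} $(1,0)$ and $(3,0)$, and $b_3$ becomes the segment between them. The curve $b_1$ gives the \emph{$b$-points} $(0,-1)$ and $(0,-3)$, and $a_1$ becomes the segment $p$ between them. The equator runs from the left side through $(0,-2)$, $(1,0)$ and $(3,0)$ to the right side.

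Given an arc from a marked point to a curve $c$, its \emph{lasso} is the mapping class that drags the point along the arc, turns right, goes once around $c$, and returns. It equals $T_{c'}T_c^{-1}$, where $c'$ is $c$ pushed across the point along the arc. An arc ending at another marked point is taken to end on a small circle around it.

Now $t$ and $s$ are the counterclockwise half twists of $p$ and $b_3$. The element $e$ is the lasso from $(3,0)$ to the top side, $e_{21}$ is the lasso from $(0,-1)$ to the left side, and $e_{31}$ is the lasso from $(0,-3)$ to $(1,0)$, all along straight arcs. It follows that $r$ slides both $a$-points along the horizontal axis by $(2,0)$, and $u$ slides both $b$-points along the vertical axis by $(0,2)$. So $u^2$ pushes $p$ once around the torus upward. Since translations of the torus are isotopic to the identity, $\lambda$ pushes $p$ once around to the left. This gives \eqref{r1} and $[t,u^2]=[t,\lambda]=1$.

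\emph{Relations \eqref{r2} and \eqref{w1}.} Shrink $b_3$ and $p$ toward their midpoints, and shift the square so that its center is $(1,-1)$. Then $\omega_2$ is the point reflection in this center, followed by a counterclockwise half rotation of a disk containing both segments. The reflection differs from $-\mathrm{id}$ by a translation. During the rotation each segment turns through $\pi$, and the position of $b_3$ relative to $p$ moves from $(-2,-2)$ through $(2,-2)$ to $(2,2)$. Hence $\omega_2=stu^{-2}r^2\circ(-\mathrm{id})$, that is, $\iota=-\mathrm{id}$. This gives \eqref{r2}.

Squaring $\omega_2=sn\iota$ gives $\omega_2^2=s^2t^2[u^{-2},\lambda]$. Its conjugate by $\sigma$ is $s^2=\omega_2^2t^2[v^{-2},\mu]$. Together they show that the third word of \eqref{w1} is trivial.

\emph{Relations \eqref{r3} and \eqref{w2}.} The elements $\ell_1,\dots,\ell_4$ are the lassos along the straight arcs from $(0,-1)$ to the left side, to $(1,0)$, to $(3,0)$, and to the right side. Indeed $\ell_1=e_{21}$ and $\ell_2=te_{31}t^{-1}$. Conjugating $\omega_2u\omega_2^{-1}=nu^{-1}n^{-1}$ by $\sigma$ shows that $\ell_3=s\ell_2s^{-1}$. Also $u^{-1}t^{-1}=(\iota t)\ell_1(\iota t)^{-1}$ is the lasso from $(0,-1)$ to the vertical line through $(\frac12,0)$, and $\lambda$ moves that line past both $a$-points to the right side.

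The element $t^2$ is the lasso from $(0,-1)$ to $(0,-3)$. Cut the torus along $a_2$. These five lassos then encircle, in order, the five holes of a sphere, so $\ell_1\ell_2\ell_3\ell_4t^2=1$. The lassos $t^{-1}\ell_2t$ and $t^{-1}\ell_3t$ run straight from $(0,-3)$ to the $a$-points. They are disjoint from $\ell_1$ and $\ell_2$ respectively, which gives the two commutators. Finally $r$ moves the left side past $(1,0)$. So $r\ell_1r^{-1}=\ell_1\ell_2$, which is \eqref{r3}.

\emph{Relation \eqref{r4}.} Here we use lassos in $\Sigma$ that drag the whole handle containing $p$. The element $\lambda$ is the lasso going straight down to $b_2$. Since $\sigma$ exchanges the hemispheres, $\mu$ is the lasso that passes to the left of $(1,0)$ and reaches $b_3$ from above. So $s\mu s^{-1}$ reaches $b_3$ directly from below. Then $e^{-1}\mu e=r^{-1}(s\mu s^{-1})r$ goes straight up to $r^{-1}(b_3)=[-1,1]\times\{0\}$. The three curves and the boundary of the handle bound a four-holed sphere, and \eqref{r4} is its lantern relation.

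\emph{Relation \eqref{r5}.} Let $\tau_1,\dots,\tau_5$ be the twists about the chain $a_3,b_3,d_{23},b_2,a_2$. The complement of a neighborhood of the chain consists of a disk and the first handle. Put $\zeta=(\tau_1\cdots\tau_5)^2$, and let
\[
\Delta=q_2\,(\tau_3\tau_4\tau_5)(\tau_2\tau_3\tau_4\tau_5)(\tau_1\tau_2\tau_3\tau_4\tau_5)
\]
be the Garside element. The chain relation gives $\zeta^3=\Delta^2=t^2$. Both $\sigma$ and $\Delta$ reverse the chain and fix $a_1$ and $b_1$, so they differ by a power of $t$. Squaring shows that $\sigma=t\Delta^{-1}$. Moreover
\[
\omega_2e=q_2\tau_3q_2\tau_4^{-1}\tau_1^{-1}=q_2\tau_3\tau_4\tau_5\tau_1^{-1}=\Delta\zeta^{-1}.
\]
Hence $(\sigma\omega_2e)^3=(t\zeta^{-1})^3=t$.
\end{proof}

Let $\Phi\subset\operatorname{Aut}(\mathbb F)$ be generated by the following substitutions, each of which fixes the letters not shown:
\begin{align*}
\varphi_1&:\ u\leftrightarrow v,\quad \lambda\leftrightarrow\mu,\\
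\varphi_2&:\ u\mapsto nu^{-1}n^{-1},\quad \lambda\mapsto n\lambda^{-1}n^{-1},\\
\varphi_3&:\ u\mapsto\lambda^{-1}uvt^{-1}\lambda,\quad \mu\mapsto t^2\lambda^{-1}v^{-2}\mu v^2,\\
\varphi_4&:\ \lambda\mapsto\lambda u^2 .
\end{align*}

\begin{lemma}\label{conj}
Consider any quotient of $S*\langle e\rangle$ satisfying \eqref{r1}--\eqref{r4}, the relations in $\mathcal R$, and their mirrors. In it, conjugation by $\sigma$, $\omega_2$ and $e^{-1}$ acts on $t,u,v,\lambda,\mu$ by $\varphi_1$, $\varphi_2$ and $\varphi_3$. In the mapping class group of $\Sigma$, conjugation by $T_{a_2}$ acts by $\varphi_4$.
\end{lemma}

\begin{proof}
The statement for $\sigma$ is immediate. By \eqref{r1}, $\omega_k$ commutes with $e_{ij}$ when $i,j,k$ are distinct. The mirrors of $[t,u^2]$ and of $[\ell_1,t^{-1}\ell_2t]=[e_{21},e_{31}]$, conjugated by $(13)$, give $[s,\lambda]=1$ and $[e,e_{31}]=1$.

So $s$ commutes with $t,u,\lambda$, and $\omega_2$ commutes with $t,v,\mu$. With $\omega_2=sn\iota$ and \eqref{r2}, this gives $\varphi_2$. Next, $e$ commutes with $t,v,\lambda$, and
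\[
e^{-1}ue=r^{-1}ur=\lambda^{-1}(rur^{-1})\lambda,\qquad s\mu s^{-1}=n'\mu^{-1}n'^{-1}=v^{-2}\mu^{-1}v^2 .
\]
So \eqref{r3} and \eqref{r4} give $\varphi_3$.

Finally, $T_{a_2}$ commutes with $t,u,v,\mu$, whose supports can be taken to miss $a_2$. It changes the leftward loop of $p$ into one that goes first upward and then leftward. This gives $\varphi_4$.
\end{proof}

\section{The dual disks of a primitive disk}

Put $V'=V\cup\Nbd(E_1)$. This is an unknotted genus two handlebody, with boundary $\Sigma'$. The cocore of $\Nbd(E_1)$ is a trivial arc $\kappa\subset V'$ joining the $b$-points. A \emph{bridge arc} is an arc in $\Sigma'$ parallel to $\kappa$, such as $p$.

Let $M$ be the kernel of the natural map $\HH_E\to\HH_2$. No nontrivial power of $T_{b_1}$ extends over $V$. So $M$ is the group of two-string braids of $\Sigma'$ that carry one, and hence every, bridge arc to a bridge arc. It contains $t,u,v,\lambda,\mu$. Scharlemann \cite{Sc2} found generators for this group, and Koda and Tanaka \cite{KT} treated a trivial arc in a solid torus. We need defining relations.

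Let $\mathcal B\subset D(V)$ be spanned by the duals of $E_1$. One of the two disks obtained by surgery from two duals is again a dual. So $\mathcal B$ is a contractible flag complex. Any two meridians of $V$ have algebraic intersection number zero, which fixes the twisting of a dual about $b_1$. Hence the simplices of $\mathcal B$ are the systems of nonisotopic bridge arcs with disjoint interiors. Two simplices are in the same $M$-orbit exactly when the graphs they form are ambient isotopic in $\Sigma'$. The orbits and stabilizers are therefore as follows.

\emph{Vertices.} There is one orbit. The stabilizer $\Pi$ of $p$ is the group of motions of an unoriented arc, that is, the fundamental group of the projective tangent bundle of $\Sigma'$. Its fiber is generated by $t$, and $u^2,\lambda,v^2,\mu$ project to standard generators of $\pi_1(\Sigma')$. So $\Pi$ is presented on these five elements by the centrality of $t$ and the third word of \eqref{w1}.

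\emph{Edges.} Two bridge arcs form a meridian $c$ of $V'$, the \emph{type} of the edge. There is one orbit for each isotopy class of meridians. Let $M_c$ be the set of $m\in M$ for which $\{p,m(p)\}$ has type $c$. A \emph{half-turn} is a braid that exchanges $p$ with an adjacent arc by sliding both along their union. If $m\in M_c$ is a half-turn, then
\begin{equation}\label{edge}
M_c=\Pi m\Pi,\qquad \Pi\cap m\Pi m^{-1}=\langle m^2\rangle .
\end{equation}
For the second equality, a braid fixing both arcs is a product of opposite twists on the two sides of $c$. The elements $u$ and $v$ are half-turns of types $a_2$ and $a_3$. More generally, let $\ell$ be a lasso from an end of $p$ to a meridian $c$, otherwise disjoint from $p$. The same local picture as for $u=t\ell_1$ shows that $t\ell$ is a half-turn of type $c$.

\emph{Triangles.} Two meridians cannot cross once, so three bridge arcs form a spine of a pair of pants. There is one orbit for each isotopy class of pairs of pants bounded by meridians of $V'$.

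\smallskip
Call a set of two or three disjoint nonisotopic nonseparating meridians of $V'$ a \emph{pair} or a \emph{triple}. Each triple bounds two pairs of pants. A separating meridian misses exactly one pair, and bounds two pairs of pants with it. These are all the pairs of pants above. The pairs and triples, joined by inclusion, form a tree, and those containing a given meridian form a subtree \cite[Section 4]{CM}.

\begin{theorem}\label{M}
$M=\langle\, t,u,v,\lambda,\mu \mid \varphi(\rho),\ \varphi\in\Phi,\ \rho\in\mathcal R\,\rangle$.
\end{theorem}

\begin{proof}
Let $\widetilde M$ be the group so presented. By Lemmas \ref{true} and \ref{conj} it maps to $M$. The action of $\Phi$ on $\widetilde M$ covers conjugation by homeomorphisms of $V'$ that preserve $p$. In particular $\Phi$ acts on the meridians of $V'$. By \eqref{w1} and its image under $\varphi_1$, the subgroup $\langle t,u^2,v^2,\lambda,\mu\rangle$ of $\widetilde M$ maps isomorphically onto $\Pi$. We denote it by $\Pi$ as well.

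\emph{Lifts.} A \emph{lift} of a meridian $c$ is a double coset $\Pi m\Pi\subset\widetilde M$, where $m^2\in\Pi$ and $m$ maps to a half-turn of type $c$. By \eqref{edge} a lift maps bijectively onto $M_c$. It is also closed under inversion.

Since $\mathcal B$ is simply connected, $M$ is generated by $\Pi\cup\bigcup M_c$, subject to the equations $m_1m_2=m_3$ that hold within this set \cite{Br}. Suppose a lift has been chosen for each meridian. An equation with a term in $\Pi$ then holds for the lifted elements. Any other equation describes a triangle $\{p,m_1(p),m_3(p)\}$. The equations for one orbit of triangles differ by factors in $\Pi$, inversion and cyclic permutation. So we obtain a section $M\to\widetilde M$ if one equation lifts for each pair of pants.

\emph{The first pair.} Take $\Pi u\Pi$ and $\Pi v\Pi$ as the lifts of $a_2$ and $a_3$. The first contains $\ell_1$ and $\ell_4$, and the second contains $\ell_2$ and $\ell_3$. Put
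\[
w=t\ell_1\ell_2=uvt^{-1},\qquad w'=t\ell_2\ell_3 .
\]
These map to half-turns. The type of $w$ is $d=d_{23}$, and the type of $w'$ is the separating curve $d'$ enclosing $a_3\cup b_3$. In any group, $[\ell,t^{-1}\ell't]=1$ implies
\[
(t\ell\ell')^2=(t\ell)^2\,t^{-1}(\ell't)^2\,t^{-1}.
\]
By \eqref{w2}, it follows that $w^2$ and $w'^2$ lie in $\Pi$. So $\Pi w\Pi$ and $\Pi w'\Pi$ are lifts. It also follows that each $\varphi_i$ maps $\Pi$ into $\Pi$, and onto it because this is true in $M$. Hence $\Phi$ carries lifts to lifts.

By the last word of \eqref{w2}, the following equations hold in $\widetilde M$:
\begin{equation}\label{pants}
\begin{aligned}
w&=(t\ell_1)\,\ell_2, &\qquad w^{-1}&=\ell_3\,(\ell_4t),\\
w'&=(t\ell_2)\,\ell_3, & w'^{-1}&=\ell_4\,(t^2\ell_1t^{-1}).
\end{aligned}
\end{equation}
Each describes a triangle whose pair of pants is a neighborhood of $p$ and the two lassos involved. So the first row accounts for both pairs of pants bounded by $a_2,a_3,d$, and the second for both bounded by $a_2,a_3,d'$.

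Put $\psi=\varphi_3\varphi_4\varphi_3^{-1}$. It acts on meridians as the twist about $e^{-1}(a_2)=d$. It fixes $t$, $v$ and $\varphi_3(u)=\lambda^{-1}w\lambda$, and sends $\lambda$ to $w^2\lambda$. Hence it fixes $w$ and $u$. Therefore $\Phi_0=\langle\varphi_2,\psi\rangle$ preserves both $\Pi u\Pi$ and $\Pi v\Pi$.

In the four-holed sphere $\Sigma'-(a_2\cup a_3)$, give $d$ and $d'$ the slopes $0$ and $\infty$. Then $\varphi_2$ and $\psi$ act on slopes by $x\mapsto x\pm1$ and $x\mapsto x/(1\pm2x)$. By the Euclidean algorithm, every nonperipheral curve there lies in the $\Phi_0$-orbit of $d$ or of $d'$.

\emph{The other pairs.} Say that $\varphi\in\Phi$ \emph{marks} a pair $P$ if the chosen lifts of its two curves are $\varphi(\Pi u\Pi)$ and $\varphi(\Pi v\Pi)$. The identity marks $P_0=\{a_2,a_3\}$. We proceed outward from $P_0$ in the tree of pairs and triples.

Let $\varphi$ mark $P$, and let $c$ be a nonperipheral curve in $\Sigma'-P$. Exclude the curve, if there is one, for which the triple $P\cup\{c\}$ lies toward $P_0$. By the facts recalled before the theorem, each meridian outside $P_0$ arises in this way from exactly one $P$. Choose $\chi\in\Phi_0$ such that $\varphi\chi$ carries $d$ or $d'$ to $c$. Take $\varphi\chi(\Pi w\Pi)$ or $\varphi\chi(\Pi w'\Pi)$, respectively, as the lift of $c$. Applying $\varphi\chi$ to \eqref{pants} lifts an equation for both pairs of pants bounded by $P\cup\{c\}$.

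If $c$ is nonseparating, the two new pairs in $P\cup\{c\}$ are marked by $\varphi\chi\varphi_3$ and $\varphi\chi\varphi_1\varphi_3$. Indeed
\[
\varphi_3(u)=\lambda^{-1}w\lambda,\qquad \varphi_3(v)=v,\qquad \varphi_1(w)=v^2t^{-1}w^{-1}u^2t^{-1}\in\Pi w\Pi .
\]

The induction reaches every meridian and every pair of pants, so it gives a section $M\to\widetilde M$. The image contains $\Pi$, $u$ and $v$. Hence the section is an isomorphism.
\end{proof}

The next proposition explains why Theorem \ref{M} has infinitely many relations. It appears to conflict with \cite[Theorem 1.3]{Ig1}. Neither statement is used below.

\begin{prop}
The group $M$ is not finitely presented.
\end{prop}

\begin{proof}
Every edge of $\mathcal B$ is inverted, so there are no nonzero invariant rational 1-cochains. Since $\Pi$ is finitely generated, the spectral sequence of the action shows that the invariant 2-cocycles map to $H^2(M;\mathbb Q)$ with finite-dimensional kernel. We show that they form an infinite-dimensional space.

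An isotopy of $\Sigma'$ cannot permute the boundary curves of one of our pairs of pants. So an invariant 2-cochain $\theta$ has one free value for each pair of pants, alternating in its boundary curves. A 3-simplex is the union of two curves $c,c'$ that cross twice in the complement of a pair $P$. Number the four holes cyclically, so that $c$ encloses $1,2$ and $c'$ encloses $2,3$. The cocycle condition is
\[
\theta(1,2,c)+\theta(3,4,c)=\theta(2,3,c')+\theta(4,1,c').
\]
Thus there is one equation for each edge of the Farey graph of $\Sigma'-P$.

Solve the equations outward along the tree. At each $P\ne P_0$ the two values at one curve are already given. At a first Farey neighbor there is one equation in two unknowns, leaving a free parameter. Each later curve $c$ has two earlier neighbors. They give the cyclic orders $1234$ and $1243$, and so prescribe the sum and the difference of the two values at $c$. Hence there is a free parameter for every pair $P$.
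\end{proof}

We also need the description of $\HH_2$ in \cite[Section 5]{Ch}, which we restate in our notation. Put $\alpha=\omega_3^{-1}\omega_2$ and $k=\omega_2e$. Modulo $M$ we have $\alpha=\iota$ and $k=\iota r$, so both become involutions in $\HH_2$. The element $\alpha$ is the hyperelliptic involution. The elements $\sigma$ and $k$ permute the primitive triple $\{a_2,a_3,d\}$ by the transpositions $(a_2\,a_3)$ and $(a_2\,d)$.

The group $\HH_2$ is the amalgam over $\langle\sigma,\alpha\rangle$ of the stabilizer of $\{a_2,a_3\}$ and the stabilizer of the triple. The first is $\langle\omega_2,\omega_3\rangle\rtimes\langle\sigma\rangle$ modulo $\alpha^2=1$, and the second is $\langle\sigma,k\rangle\times\langle\alpha\rangle\cong S_3\times\Z/2$. So $\HH_2$ is generated by $\omega_2,\omega_3,\sigma,k$, with defining relations
\begin{equation}\label{H2}
\sigma\omega_2\sigma=\omega_3,\qquad [\omega_2,\omega_3]=\sigma^2=\alpha^2=k^2=(\sigma k)^3=[k,\alpha]=1 .
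\end{equation}

\begin{lemma}\label{K}
The group $\HH_{DE}$ is generated by $\omega_1,\omega_2,\omega_3,e_{21},e_{32}$.
\end{lemma}

\begin{proof}
Let $K\subset\HH_{DE}$ be the subgroup they generate. The stabilizer of $D_3$ in $\HH_2$ acts on the link of $D_3$ in the primitive disk complex. This link is a tree, and the action is transitive on oriented edges \cite[Corollary 4.3 and Section 5]{Ch}. So the stabilizer is generated by $\omega_2,\omega_3$ and $k$. It remains to show that $K$ contains $M\cap\HH_{DE}$, the group of braids in $M$ supported in $\Sigma'-a_3$.

By Cho's criterion the bridge arcs missing $a_3$ span a connected subcomplex of $\mathcal B$. Its orbits are described as before, using isotopy in $\Sigma'-a_3$. Hence $M\cap\HH_{DE}$ is generated by the vertex stabilizer $\langle t,u^2,v^2,\lambda\rangle$ and one half-turn for each meridian in $\Sigma'-a_3$. Here the two sides of $a_3$ count separately.

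By \eqref{r3}, $K$ contains $v$. So it contains the vertex stabilizer, and the half-turns $u$, $v$, $svs^{-1}$ for $a_2$ and for the two sides of $a_3$. If $K$ contains the half-turns for two boundary curves of a pair of pants in $\Sigma'-a_3$, the corresponding triangle shows that it contains those for the third. The pairs and triples containing $a_3$ form a subtree, so we obtain all nonseparating meridians. A separating meridian bounds a pair of pants with the two sides of $a_3$, so we obtain these too.
\end{proof}

\section{A presentation of $\HH_3$}

\begin{theorem}\label{main}
The group $\HH_3$ is the quotient of $(\Z^3\rtimes S_3)*\langle e\rangle$ by the relations \eqref{r1}--\eqref{r5}, the relations $\varphi(\rho)=1$ for $\varphi\in\Phi$ and $\rho\in\mathcal R$, and the mirrors of all of these. In particular, this is a presentation on the four generators $\omega_1$, $(12)$, $(23)$ and $e$.
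\end{theorem}

\begin{proof}
Let $G$ be the quotient. By Lemmas \ref{true} and \ref{conj} there is a natural homomorphism $G\to\HH_3$. Consider the subgroups
\[
G_E=\langle\omega_1,\omega_2,\omega_3,e_{21},e_{32},(23)\rangle,\qquad
G_D=\langle\omega_1,\omega_2,\omega_3,e_{21},e_{32},(12)\rangle .
\]
We first show that $G_E\to\HH_E$ is an isomorphism.

By Theorem \ref{M}, the subgroup $N=\langle t,u,v,\lambda,\mu\rangle$ of $G_E$ maps isomorphically onto $M$. By Lemma \ref{conj} it is normal in $G_E$, and $G_E/N$ is generated by $\omega_2,\omega_3,\sigma,k$. In this quotient we have $\alpha=\iota$, $k=\iota r$ and $r^2=1$. So \eqref{r2} gives $\alpha^2=k^2=[k,\alpha]=1$, and \eqref{r5} gives $(\sigma k)^3=1$. The other relations of \eqref{H2} hold in $S$. Hence $G_E/N\to\HH_2$ is an isomorphism, and so is $G_E\to\HH_E$.

The mirror involution followed by conjugation by $(13)$ is an automorphism of $G$ that carries $G_E$ to $G_D$. By Lemma \ref{true} it covers an automorphism of $\HH_3$ that carries $\HH_E$ to $\HH_D$. So $G_D\to\HH_D$ is an isomorphism as well.

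We now have homomorphisms from $S$, $\HH_D$ and $\HH_E$ to $G$. Each sends the displayed generators to the elements of the same name. They agree on $S\cap\HH_D$ and $S\cap\HH_E$, each of which is generated by the $\omega_i$ and one transposition. They agree on $\HH_{DE}$ by Lemma \ref{K}. By Corollary \ref{amalgam} they define a section $\HH_3\to G$. Its image contains $S$ and $e$, so it is an isomorphism.
\end{proof}

\begin{cor}
The abelianization of $\HH_3$ is $\Z/2$. It is given by the determinant of the action on $H_1(V)$.
\end{cor}

\begin{proof}
In the abelianization all the $\omega_i$ have one image $\omega$, and all the $e_{ij}$ have one image. Relation \eqref{r3} kills $e$. Then \eqref{r2} gives $\omega^2=1$, and \eqref{r5} kills $\sigma$. Finally $\omega_1$ acts on $H_1(V)$ with determinant $-1$.
\end{proof}

\end{document}
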